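\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Exact figure-eight hysteresis in an Ising model with mobile bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The figure-eight hysteresis loop of the $\pm J$ Ising model with diffusing
bonds, so far known from simulations, is derived from the microscopic dynamics
on the square lattice. At zero temperature and in the limit of dilute
antiferromagnetic bonds, the whole loop is found in closed form, for any ratio
of bond to spin updates. The main avalanche enters only through the fraction of
bonds it sets free, which is proved to be positive. Both branches follow one
relaxation curve with exponent $1/3$, which determines the crossing field, the
area of the lobes and a critical sweep rate. At fixed concentration, including
50\%, the branches are proved to cross at least twice for slow bonds and slow
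sweeps at low temperature. The overshoot is then due to caged bonds, and does
not vanish with increasing lattice size.
\end{abstract}

\maketitle

\section{Introduction}

A magnet in a varying field normally lags behind the field, so that the
ascending branch of its hysteresis loop lies below the descending one. A loop
whose branches cross needs a further ingredient: somewhere in the cycle, the
magnetization must overshoot. It is natural to ask how a local, purely
relaxational dynamics can bring this about.

Lattice models allow such questions to be settled. The random-field Ising model
accounts for avalanches and return-point memory~\cite{Sethna93}, and its loop is
known exactly on the Bethe lattice~\cite{Dhar97}. Lazi\'c and
Sunko~\cite{Lazic01} introduced a $\pm J$ model in which the antiferromagnetic
(AF) bonds diffuse. Its hidden ferromagnetic order~\cite{Hartmann03}, its glassy
dynamics~\cite{Capeta06} and a model with another rule for the
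couplings~\cite{Pinto14} have since been studied. \v Capeta and
Sunko~\cite{Capeta04} found numerically that its loop has a figure eight for
$2J<B<4J$. They fitted both branches to a power of $B$ with a common exponent.
They left open the origin of this law, and its connection with the rise of
frustration at the main avalanche. We know of no later derivation of the loop.

The present work proves that the figure eight exists, in two complementary
regimes, and calculates its shape in one of them. AF bonds bind in fours around
reversed spins. The avalanche breaks up some of these bound states, and the
magnetization is too high until they have formed again. The decay law $t^{-1/3}$
is familiar for four-body reactions~\cite{Lee94}, and rate equations of this
kind have been proved for related particle systems in high
dimension~\cite{Berg00}. What is new here is the control of a complete field
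cycle, including the avalanche.

\section{The model}

We take an $L\times L$ torus, $N=L^2$, with
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-BM,\qquad M=\sum_iS_i ,
\end{equation}
where $S_i=\pm1$ and $J_{ij}=\pm1$ (so $J=1$). There are $n=2pN$ AF bonds, and
the others are ferromagnetic (F). Time is continuous. Each spin has a Poisson
clock of rate $1$, which proposes a flip. Each of the six pairs of edges at a
site has a clock of rate $\gamma/6$, which proposes to exchange their bonds.
Thus all pairs of opposite sign are tried equally often, and $\gamma$ is our
measure of the ratio of bond to spin updates. A move of energy cost $\Delta$ is
accepted with probability $1/(1+e^{\Delta/T})$. The field starts at $B_{\max}$,
with any initial configuration, and sweeps between $\pm B_{\max}$ at speed $r$.
The dynamics is symmetric under $(S,B)\to(-S,-B)$.

A bond is \emph{unsatisfied} if $J_{ij}S_iS_j=-1$. Flipping a spin $S$ with $j$
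unsatisfied bonds costs $8-4j+2BS$. An exchange of opposite bonds costs $4$, $0$
or $-4$ when none, one or both are unsatisfied. Moves with $\Delta\le0$ are
called \emph{free}. The free flips are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $-2<B<0$ & $0<B<2$ & $2<B<4$ & $B>4$\\ \hline
down to up & $j\ge3$ & $j\ge2$ & $j\ge1$ & all\\
up to down & $j\ge2$ & $j\ge3$ & $j=4$ & none
\end{tabular}
\end{center}

A \emph{wall} edge joins opposite spins. As in Ref.~\cite{Lazic01}, a
\emph{cross} is a spin whose four edges are AF wall edges. We speak of up- and
down-crosses according to that spin. Put a \emph{mark} on every down--down edge
and on every F wall edge. Let $Y$ count the marks and $U$ the unsatisfied bonds.

Suppose there are $D$ down--down edges and $W$ wall edges, of which $W_F$ are F.
Then $4N_\downarrow=W+2D$ and $U=n-W+2W_F$. Together with $H=-2N+2U-BM$, this
gives
\begin{align}
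M&=(1-p)N+\tfrac12U-Y, \label{M}\\
H&=-[2+(1-p)B]N+\tfrac12(4-B)U+BY. \label{H}
\end{align}
The condition $Y=0$ says that every down spin is a cross. For $0<B<4$, $n$
divisible by four and $L$ large, the ground states are those with $U=Y=0$. They
consist of $n/4$ non-adjacent down-crosses, as noted in Ref.~\cite{Lazic01}. By
Eq.~(\ref{M}), the magnetization overshoots this plateau exactly when $U>2Y$.

An edge is \emph{active} if it is unsatisfied and has a down end. Active edges
are marked. A configuration with no active edge is \emph{quiet}.

\begin{lemma}\label{marks}
Let $2<B<4$. Flipping up a spin with $j$ unsatisfied bonds erases the marks on
these $j$ edges and changes no other mark. A free downward flip changes no mark.
A free exchange involving an edge with a down end involves an active edge. It
can create a mark only by moving one from an active edge to an adjacent edge.
\end{lemma}

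\emph{Proof.} The first statement follows by inspecting the four kinds of edge
at a down spin. The second is its case $j=0$, reversed. In a free exchange one
bond is unsatisfied. If it is not active, it is an up--up AF bond. Its partner
is then an F bond with an up end, which is active if its other end is down.
Finally, an edge gains a mark only if it is an AF wall edge receiving an F bond.
That F bond must have been unsatisfied, so it leaves a wall edge, which loses
its mark. $\square$

Thus under free moves $Y$ never increases, each active mark is erased at rate at
least $1$ when $T=0$, and quiet configurations stay quiet.

\section{Main result}

Let four AF bonds start on the four edges of one site of the infinite lattice,
with all spins held up. Let $g\ge1$ be the mean number of times that they meet
at a common site, counting the start. We show below that $g$ is finite. Put
\begin{equation}
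K=\frac{\gamma}{\gamma+g},\qquad \alpha=\frac{6Kp^3}{r}. \label{K}
\end{equation}

\begin{theorem}[dilute bonds]\label{dilute}
Let $T=0$ and $B_{\max}>4$, and fix $\gamma>0$ and $\alpha>0$. Let $L\to\infty$,
and then $n\to\infty$ with $n\equiv1\pmod 4$. Up to errors which are $o(p)$ in
probability, $M/N$ equals $-(1-p)$ on the ascending and $1-p$ on the descending
branch for $|B|<2$. For $2<B<4$ it equals $1-p+p\phi(B)$, where
\begin{equation}
\phi_\downarrow(B)=\bigl[1+\alpha(4-B)\bigr]^{-1/3},\qquad
\phi_\uparrow(B)=\bigl[\theta^{-3}+\alpha(B-2)\bigr]^{-1/3}. \label{loop}
\end{equation}
The random number $\theta\le1$ is the fraction of AF bonds left unbound by the
avalanche at $B=2$. For every $\eta>0$ there is $\theta_0(\eta,\gamma)>0$ such
that $\theta\ge\theta_0$ with limiting probability at least $1-\eta$.
\end{theorem}

The curves (\ref{loop}) form a figure eight exactly when
$2\alpha>\theta^{-3}-1$. The probability of this tends to one as
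$\alpha\to\infty$, for every update ratio. The condition on $n$ leaves one spare
bond to start the avalanche.

The second result concerns the mean magnetizations per site, $m_\uparrow$ and
$m_\downarrow$, at fixed concentration.

\begin{theorem}[any concentration]\label{dense}
Fix a rational $p\in(0,1)$. There are positive constants $\gamma_0$, $\delta$
and $L_0$, depending only on $p$, with the following property. Let
$0<\gamma<\gamma_0$, and let $L\ge L_0$ with $n$ divisible by four. Let
$B_{\max}\ge4$ and $r=e^{-\kappa/T}$, where $0<\kappa<2$. Then for all
sufficiently low $T>0$ there are fields $3<B_1<B_2<4$ such that
\begin{equation}
m_\uparrow(3)<m_\downarrow(3),\qquad
m_\uparrow(B_1)>m_\downarrow(B_1)+\delta,\qquad
m_\uparrow(B_2)<m_\downarrow(B_2). \label{three}
\end{equation}
One may take $B_1=4-\kappa/2+o(1)$ and $B_2=4-T$.
\end{theorem}

For $p=1/2$ this covers all large even $L$. How low $T$ must be may depend on
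$L$, $\gamma$ and $\kappa$.

\subsection{Dilute bonds: the formation of crosses}

Here and in the next subsection $T=0$, and ``with high probability'' (w.h.p.)
refers to $L\to\infty$ at fixed $n$. The sweep spends a time of order $N^3$ in
any field interval.

Among parallel spins, AF bonds perform symmetric exclusion: each hops to each
adjacent edge at rate $\gamma/12$. A cross acts as a \emph{hole}, that is, a
site whose four edges have been removed.

\begin{lemma}\label{react}
Let $k$ bonds move on a torus with a bounded number of holes, whose mutual
distances tend to infinity. Let $j\in\{3,4\}$, $j\le k$, and let $V$ count the
sites where at least $j$ bonds meet.

(i) From any start, $\langle V(s)\rangle\le C(1/s+1/N)^{j-1}$. After a time
$L^{5/2}$ the law of the bonds is uniform, up to an error smaller than any power
of $1/L$.

(ii) Let each site counted by $V$ react at rate $1$, and let $\tau$ be the first
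reaction time. Suppose the initial law has bounded density with respect to the
uniform one. Then $\tau/N^{j-1}$ is asymptotically exponential with a positive
rate, which for $j=4$ is
\begin{equation}
K\,k(k-1)(k-2)(k-3)/16. \label{rate}
\end{equation}
Outside an event of arbitrarily small probability, the reaction site and the
other $k-j$ bonds again have a joint law of bounded density.
\end{lemma}

\emph{Proof.} (i) A step through a hole can be replaced by a bounded detour. The
walk of one bond therefore obeys the two-dimensional Nash and Poincar\'e
inequalities. Hence its transition probabilities are at most $C(1/s+1/N)$ and
its spectral gap is at least $c/N$~\cite{Diaconis96}. It follows that its mean
hitting times are $O(N\ln N)$. Symmetric exclusion has the same gap as a single
walker~\cite{Caputo10}, which gives the mixing statement. From a deterministic
start, the probability that given edges are all occupied is at most the product
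of their occupation probabilities~\cite{Liggett85}. Bounding $j-1$ factors and
summing over the last gives the estimate of $\langle V\rangle$.

(ii) Start from the uniform law $\pi$, and put $t=L^3$. We have
$P(\tau>t)=E\exp(-\int_0^tV)$, where $E$ refers to the motion without reactions.
By stationarity,
\[
P(\tau\le t)=E\int_0^tV(s)\,e^{-\int_s^tV}ds
=\langle V\rangle_\pi\int_0^tE^*e^{-\int_0^sV}ds .
\]
Here $E^*$ starts from $\pi$ weighted by $V$. So $j$ bonds meet at a random
site, and w.h.p.\ the other bonds and the holes are far away. Up to a fixed time
$A$, the $j$ bonds move as on the infinite lattice. By (i), the times between
$A$ and $t$ contribute at most $C/A+o(1)$ to the mean of $\int V$. Hence
\[
P(\tau\le t)=\bigl(Ee^{-\ell}+o(1)\bigr)\langle V\rangle_\pi\,t ,
\]
where $\ell$ is the total time the $j$ bonds spend at a common site on the
infinite lattice. Its mean is finite by the same bound.

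For $j=4$ the meeting is a single state up to translation. It is left at rate
$12\cdot\gamma/12=\gamma$, and visited a geometric number of times. So $\ell$ is
exponential with mean $g/\gamma$, and $Ee^{-\ell}=K$. Also
$\langle V\rangle_\pi\sim k(k-1)(k-2)(k-3)/(16N^3)$. For $j=3$,
$\langle V\rangle_\pi$ is asymptotic to a positive multiple of $N^{-2}$.

Now cut the time $aN^{j-1}$ into blocks of length $L^3$, each preceded by a gap
of length $L^{5/2}$. By (i) the blocks are independent and start from $\pi$, up
to a negligible error. A bounded density stays bounded, so a reaction in some
gap has probability $O(L^{-1/2})$. Multiplying over the blocks gives the
exponential law. Finally, the probability of reacting from a given configuration
$\xi$ before time $aN^{j-1}$ is at most $CaN^{j-1}\pi(\xi)V(\xi)$. Taking $a$
large gives the last assertion. $\square$

\emph{The descending branch.} For $B>4$ all spins turn up, and the bonds become
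uniform. For $2<B<4$ the configuration is quiet with $Y=0$. The only flips turn
four meeting bonds into a cross. Lemma~\ref{react} applies to each reaction in
turn, and shows that the crosses are w.h.p.\ at least $L^{3/4}$ apart.

The number $k$ of unbound bonds thus converges to a Markov chain, with steps
$k\to k-4$ at the rate (\ref{rate}) divided by $N^3$. In the time variable
$p^3t$, the fraction $\phi=k/n$ has drift $-2K\phi^4+O(1/n)$ and a martingale
part of variance $O(1/n)$. By Gronwall's inequality, as $n\to\infty$,
\begin{equation}
\phi(t)=\bigl[\phi(0)^{-3}+6Kp^3t\bigr]^{-1/3}, \label{ode}
\end{equation}
uniformly in $\phi(0)\in[0,1]$. Equation~(\ref{M}) gives $M/N=1-p+p\phi$.
Setting $\phi(0)=1$ and $t=(4-B)/r$ yields $\phi_\downarrow$.

\emph{The main loop.} By symmetry, the ascending branch reaches $B=-2$ with
separated up-crosses in a down background. W.h.p.\ no reaction occurred in the
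preceding time $L^3$, so the unbound bonds are uniform. Now three meeting bonds
suffice to flip a spin. As long as $k\ge5$, this happens in a time of order
$N^2$ and far from the crosses, by Lemma~\ref{react}.

The new up spin has three AF bonds and one F bond, and is a hole for the other
bonds. Only three things can happen to it. Its F bond can rotate around it. An
AF bond arriving next to the F bond can replace it, which completes a cross. Or
two further bonds can meet at a neighbor and flip that neighbor.

Each arrival leads to capture with probability bounded below. By the bound on
hitting times, the cross is completed w.h.p.\ within a time $N^{3/2}$. By the
bounded density, the third possibility, or another triple meeting, has
probability $O(N^{-1/2})$ during twice that time. (Removing the captured bond
can only reduce the number of meetings.) The remaining bonds are then uniform
again, and the argument repeats.

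After a time $o(N^3)$ there are therefore $(n-1)/4$ up-crosses and one spare
bond. A single bond cannot flip a spin while $|B|<2$. This proves the statement
about the main loop.

\subsection{Dilute bonds: the avalanche}

Measure time from the moment when $B$ passes $2$. Call the four bonds of each
cross a \emph{group}, and let the spare bond be a group by itself. W.h.p.\ the
groups start at least $L^{3/4}$ apart. We must show that the avalanche is short,
that its front does not sweep different groups together, and that it breaks up a
positive fraction of the crosses.

\emph{Duration.} Marked edges have a down end and unmarked edges have an up end.
Hence $\min(Y,2N-Y)\le4\min(N_\downarrow,N_\uparrow)$. All but at most $n$ wall
edges are active. By the isoperimetric inequality on the torus, $Y$ decreases at
a rate at least
\[
c\max\Bigl\{1,\sqrt{\min(Y,2N-Y)}-Cn\Bigr\}
\]
until the configuration is quiet. Summing the reciprocal over $Y$ shows that the
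mean duration is $O(L)$.

\emph{The front leaves the bonds behind.} Label the AF bonds, and let two
adjacent ones, neither on a wall edge, swap labels at rate $\gamma/12$. Stop the
process if some bond moves a distance $L^{2/3}$. Until then, different groups
remain far apart. The constants in this step do not depend on $n$ or $L$.
Distances are $\ell^1$, and an edge is identified with its midpoint.

View the walls as closed contours on the dual lattice. Only four AF bonds are
available in any one place. So a connected component of wall either surrounds a
single cross, or has an F edge within distance $5$ of each of its edges.

Say that a bond is \emph{in contact} if there is an F wall edge within distance
$10$. Out of contact, it either rests in a cross or performs a symmetric random
walk. For a bond at $X$, define
\[
\mu(z)=e^{-|z-X|/R},\qquad \Phi=\sum_{e\ \rm marked}\mu(e),
\]
and let $\Phi_a$ be the same sum over the active edges. For $R\ge15$, contact
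implies $\Phi\ge1/2$. We claim that, for $R$ large depending only on $\gamma$,
$\Phi$ is a supermartingale as long as $\Phi<1/2$.

By Lemma~\ref{marks}, flips contribute at most $-\Phi_a$ to the drift of $\Phi$,
and moving marks contribute at most $C\gamma\Phi_a/R$. The jumps of $X$ are
symmetric and the distance is convex, so they contribute at most
$C\gamma\Phi/R^2$. (To use convexity, read $\mu$ on the torus as the sum over
periodic images.) The claim therefore follows from
\begin{equation}
\Phi\le CR\,\Phi_a\qquad\text{whenever }\Phi<1/2. \label{iso}
\end{equation}

To prove (\ref{iso}), reverse the central spin of every wall component which
surrounds a single cross. Let $A$ be the resulting set of down spins. Each
marked edge has an end in $A$, and each site of $A$ is within a bounded distance
of a mark. Each boundary edge of $A$ is within distance $5$ of an active edge.
Thus
\[
c\,\mu(A)\le\Phi\le C\mu(A),\qquad \mu(\partial A)\le C\Phi_a .
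\]
In one dimension, summation along paths to $X$ gives
$\sum\mu\,|f-f(X)|\le CR\sum\mu\,|\nabla f|$. Since $\mu$ is a product, this can
be applied to rows and to columns (compare Ref.~\cite{Bobkov97}). The result is
$\sum\mu\,|f-\bar f|\le CR\sum\mu\,|\nabla f|$ in two dimensions, where $\bar f$
is the $\mu$-average. Take $f$ to be the indicator of $A$. The total weight is
of order $R^2$ while $\mu(A)\le C$, so $\bar f\le1/2$. Hence
$\mu(A)\le CR\,\mu(\partial A)$, which proves (\ref{iso}).

Fix $0<\epsilon<1/4$ and consider any moment of contact. With probability at
least $c_\epsilon>0$, the following \emph{cleaning} occurs in the next unit of
time. No bond clock rings in a large fixed box around $X$. The only spin clocks
which ring there turn the down spins up one by one, along F bonds, starting from
the F wall edge. Four AF bonds can shield only a single site, or a few sites at
the boundary of the box. So all marks away from that boundary are erased, and
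$\Phi\le\epsilon$ if the box is large enough.

By the supermartingale property, $\Phi$ then returns to $1/2$ with probability
at most $2\epsilon$. Each such attempt is therefore the last contact with
probability at least $c_\epsilon/2$, and the mean total time in contact is
bounded. The displacement of the bond is a martingale with bounded jump rates,
plus a term of bounded mean. Up to time $L^{6/5}$ it is of order at most
$L^{3/5}$. So w.h.p.\ the process has not been stopped by then.

\emph{The state after the avalanche.} When the configuration becomes quiet,
every wall component surrounds a single cross. The spare bond is on no wall, so
it is unsatisfied. It is not active, so the background is up. Hence $Y=0$.

Start from this moment, or from any subsequent reaction. By
Lemma~\ref{react}(i), the next reaction comes between $L$ and $L^4$ later with
probability $O(L^{-2})$. So w.h.p.\ all reactions up to time $L^3$ occur before
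time $L^{6/5}$, within the separate groups. At time $L^3$ the crosses are far
apart and the unbound bonds are uniform. Let their number be $\theta n$. The
field has changed by $o(1)$, and Eq.~(\ref{ode}) with $\phi(0)=\theta$ gives
$\phi_\uparrow$.

\emph{Positivity of $\theta$.} Each of the $\nu=(n-1)/4$ crosses is intact until
its first contact, which must occur because the background reverses. Consider a
cleaning at that moment, which makes $\Phi\le\epsilon$ for all four bonds. By
discarding some cleanings at random, give it conditional probability exactly
$c_\epsilon$. It leaves the four bonds meeting at an up spin, in a box of up
spins.

Run a copy of these four bonds in an all-up lattice, with the same clocks, until
time $L^{6/5}$ or until one has moved a distance $L^{2/3}$. With probability
$K+o(1)$ the copy does not react. Call the cross \emph{good} if it is cleaned
and its copy does not react. The conditional probabilities of these events are
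martingales which, for different crosses, jump at disjoint sets of clocks. The
events are therefore uncorrelated. By Chebyshev's inequality, at least
$\frac34c_\epsilon K\nu$ crosses are good, with probability tending to one as
$n\to\infty$.

After a cleaning, the true bonds follow the copy unless one of their four
functions $\Phi$ returns to $1/2$. The mean number of cleaned crosses for which
this happens is at most $8\epsilon c_\epsilon\nu$. That number exceeds
$\frac14c_\epsilon K\nu$ with probability at most $32\epsilon/K$. Hence
$\theta\ge c_\epsilon K/3$ with limiting probability at least $1-32\epsilon/K$.
This completes the proof of Theorem~\ref{dilute}. $\square$

\subsection{Any concentration}

At finite $p$ the avalanche can leave two kinds of debris. Clusters of down
spins lower $M$ through $Y$, and trapped AF bonds raise it through $U$. We prove
Theorem~\ref{dense} by showing that the first kind decays faster. We assume
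$\gamma\le1$. The constants $c$ and $C$ now depend only on $p$, while $C_L$ may
also depend on $L$ and $\gamma$.

\emph{The descending branch.} Let $\pi_B$ be the Gibbs measure, and fix $b>0$.
For $B\ge4-bT$, every upward flip has rate at least $1/(1+e^{2b})$. In the
all-up state the bonds can be rearranged at will. So one fixed configuration is
reached in unit time from any other, with probability bounded below uniformly in
$T$. The dynamics therefore contracts in total variation at a rate independent
of $T$. Since $\|d\pi_B/dt\|\le2Nr/T\to0$, the law at $B=4-bT$ is within $o(1)$
of $\pi_B$.

From then on, its distance from $\pi_B$ can grow by no more than the length of
the path of Gibbs measures. By Eq.~(\ref{H}), this length is at most
\[
\int_3^{4-bT}\frac{C_L}{T}\,e^{-(4-B)/2T}dB\le2C_Le^{-b/2}.
\]
Let $T\to0$ and then $b\to\infty$. For $3\le B\le4-\kappa/4$, the descending law
tends to the uniform law on the ground states, and $m_\downarrow\to1-p$.

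\emph{Reduction of the ascending branch.} By symmetry, the state at $B=-3$ tends
to a uniformly random set of $n/4$ non-adjacent up-crosses in a down background.
The sweep lasts a time $O(e^{\kappa/T})$. So, with probability tending to one,
no move of cost $2$ or more is accepted. Nothing then happens for $|B|\le3$, and
$m_\uparrow(3)\to-(1-p)$. This is the first inequality in (\ref{three}).

For $3\le B<4$ the only moves left are the free ones and \emph{activations}. An
activation is an upward flip with $j=0$, and costs $8-2B$. The integrated
activation rate per spin is asymptotic to
\begin{equation}
u=\frac{T}{2r}\,e^{-(8-2B)/T}. \label{u}
\end{equation}
For bounded $u$, the time between activations diverges as $T\to0$. In between,
the free dynamics reaches one of its closed classes and equilibrates there.
These classes are quiet, by Lemma~\ref{marks}. In the limit, then, each down
spin is activated at rate $1$ in the variable $u$, and each activation is
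followed at once by a complete $T=0$ relaxation. This process is translation
invariant, and $Y$ never increases in it.

Call an exchange \emph{irregular} if it occurs within distance $3$ of an active
edge. Irregular exchanges occur at rate at most $C\gamma$ per active edge, while
each active mark is erased at rate at least $1$. There are initially fewer than
$2N$ marks. Hence
\begin{equation}
\langle\text{total number of irregular exchanges}\rangle\le C\gamma N.
\label{irr}
\end{equation}

\emph{Decay of the down clusters.} We show that for small $\gamma$,
\begin{equation}
\langle Y(u)\rangle/N\le2e^{-2.4u}+C\gamma. \label{Ybound}
\end{equation}
In a quiet state, each connected cluster $\Gamma$ of down spins has F bonds
inside and AF bonds on its boundary. Then $Y=\sum_\Gamma D_\Gamma$, where
$D_\Gamma\le2|\Gamma|$ counts the internal edges.

Initially, a cluster with more than one site has at least five. Indeed, up spins
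are never adjacent, so a horizontal down pair has a down spin above it and
another below it. The same argument applied to one of the resulting vertical
pairs gives a fifth.

By Lemma~\ref{marks}, a regular exchange moves no mark and changes no bond at an
end of a marked edge. Consider a cluster of two or more sites in a quiet state,
none of whose edges has taken part in an irregular exchange. Its marks have been
there from the start, so all its bonds are the initial ones. It is therefore an
initial cluster. By (\ref{irr}), clusters of two to four sites contribute at
most $C\gamma N$ to $\langle Y\rangle$.

Now activate a spin in a cluster with $|\Gamma|\ge5$. With probability at least
$1/2$, a down neighbor flips before the spin can return. The two are then joined
by a satisfied bond, and neither can flip back. The flipped set keeps growing at
rate at least $1$. With probability $1-C\gamma$, it reaches
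$\min(|\Gamma|,11)$ sites before any bond clock rings nearby.

If $|\Gamma|\le10$, this erases all $D_\Gamma$ marks, at a rate at least
$\frac52(1-C\gamma)$ in $u$. If $|\Gamma|\ge11$, it erases at least ten marks,
and $10\cdot|\Gamma|/2\ge\frac52D_\Gamma$. Therefore
\[
\frac{d\langle Y\rangle}{du}\le-\frac52(1-C\gamma)
\bigl(\langle Y\rangle-C\gamma N\bigr),
\]
which gives (\ref{Ybound}).

\emph{Creation of cages.} A \emph{cage} at $x$ consists of down-crosses on the
eight sites at distance $2$ from $x$, with up spins inside, and exactly one AF
bond on the four edges at $x$. That bond is unsatisfied and can only rotate
about $x$. Caged bonds were observed in Ref.~\cite{Lazic01}. We show that a cage
forms at the origin before $u=1$ with probability at least $c$.

Let $Q=[-5,11]\times[-5,5]$, and consider the following initial pattern in $Q$.
Seven up-crosses occupy the sites at distance $2$ from the origin, except
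$(2,0)$. Four more occupy the neighbors of $(7,0)$. All other spins of $Q$ are
down.

This pattern has probability at least $c$, uniformly in $L\ge L_0$. To see this,
extend it by a checkerboard to a fixed square $\Lambda$ with an empty boundary
layer. Take $\Lambda$ so large that the number $k$ of crosses in it exceeds
$(1+p)|\Lambda|/4$. The mean number in $\Lambda$ is $p|\Lambda|/2$. By Markov's
inequality, a fraction at least $(1-p)/(1+p)$ of all arrangements have some
number $j\le k$ of crosses in $\Lambda$. In such an arrangement, overwrite
$\Lambda$ by the extended pattern and delete $k-j$ crosses outside. There are at
least $cN^{k-j}$ ways to do this. For given $j$, each result is obtained at most
$2^{|\Lambda|}N^{k-j}$ times. The bound follows.

Given the pattern, consider the first change of a spin or an internal edge of
$Q$. With probability at least $e^{-1}(1-e^{-1})$, it occurs before $u=1$ and is
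not the activation of $(7,0)$. It either turns a spin up, or brings an AF bond
onto an edge at the boundary of $Q$. In both cases the down spins of $Q$, other
than $(7,0)$, can now be turned up one by one along F bonds. Prescribe three
stages.

First, within unit time these spins flip up, and then the seven spins around the
origin flip down. No other clock rings in $Q$. The spin at $(7,0)$ is now a
down-cross, and each of its neighbors carries three unsatisfied AF bonds.

Second, within a time $1/\gamma$, move the five bonds on the edges
$(5,0)(6,0)$, $(6,0)(6,\pm1)$ and $(6,\pm1)(7,\pm1)$. They travel one at a time,
in this order, through $(6,0)$ and along the horizontal axis. The first goes to
the edge $(0,0)(1,0)$. The others go to the west, north, south and east edges of
$(2,0)$. No other bond clock rings in $Q$. No spin of $Q$ can flip until the
last bond has arrived, so the spin clocks need not be restricted.

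Third, the spin at $(2,0)$ flips down before another bond clock rings in $Q$.
This closes the cage. Each stage has probability bounded below independently of
$\gamma$ and $L$, whatever happens outside $Q$.

\emph{Survival of cages.} Free moves can damage a cage only through an irregular
exchange on one of its edges. By (\ref{irr}) and translation invariance, this
has probability at most $C\gamma$.

If one of the eight spins is activated, it returns at rate $1$. The return can
be forestalled by an exchange of one of its bonds, at rate at most $C\gamma$, or
by the downward flip of a neighbor. A neighbor which also touches another of the
eight crosses has a satisfied bond, and cannot flip. This leaves one competing
neighbor for each of the four tips $(\pm2,0)$, $(0,\pm2)$, and none for the
other four spins. Activations thus destroy the cage at a rate at most
$4\cdot\frac12+C\gamma$ in $u$. For small $\gamma$ and $u\ge1$,
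\begin{equation}
\langle U(u)\rangle/N\ge c\,e^{-2.1u}-C\gamma. \label{Ubound}
\end{equation}

Equations (\ref{M}), (\ref{Ybound}) and (\ref{Ubound}) give, at fixed $u\ge1$,
\[
\liminf_{T\to0}\,(m_\uparrow-m_\downarrow)\ge
\tfrac c2\,e^{-2.1u}-2e^{-2.4u}-C\gamma .
\]
Choose $u$ so large that the first two terms have a positive sum, $3\delta$.
Then choose $\gamma_0$ small enough for the estimates above, and with
$C\gamma_0\le\delta$. This proves the second inequality in (\ref{three}). By
(\ref{u}), the corresponding field is $B_1=4-\kappa/2+(T/2)\ln(2u/T)$.

\emph{The second crossing.} For $4-2T\le B\le4$, the generator ${\cal L}$
contracts uniformly in $T$, as shown above. Its rates have bounded derivatives
with respect to $B/T$. Let $h$ be the mean-zero solution of
$-{\cal L}h=M-\langle M\rangle$, with averages taken in $\pi_B$. Then $h$ and
its derivative with respect to $B/T$ are bounded uniformly in $T$.

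Put $v=\dot B/T=\pm r/T$. By detailed balance, $\pi_B(1-vh)$ solves the master
equation up to a term $O(v^2)$ of zero total mass. By the contraction, it
differs from the true law at $B_2=4-T$ by $O(v^2)$. Hence
\[
m_\downarrow(B_2)-m_\uparrow(B_2)=\frac{2r}{NT}
\bigl\langle(M-\langle M\rangle)h\bigr\rangle+O(r^2/T^2).
\]
The average is at least ${\rm Var}(M)/\|{\cal L}\|$. By Eq.~(\ref{H}), all
states with $Y=0$ have weights bounded below at $B_2$, so ${\rm Var}(M)$ stays
positive as $T\to0$. This is the third inequality in (\ref{three}), and
Theorem~\ref{dense} is proved. $\square$

\section{Phenomenology of the model}

We now compare Eq.~(\ref{loop}) with the observations of Ref.~\cite{Capeta04}.
They concern the power law, the sweep rate, the update ratio and the
frustration.

At $T=0$ no rate depends on $B$ within $2<B<4$, for any $p$, $\gamma$ and $L$.
Both branches are then exactly temporal evolutions under one dynamics, a reading
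which Ref.~\cite{Capeta04} had rejected. The elapsed times are $(B-2)/r$ and
$(4-B)/r$, so the natural variables are $B-2$ and $4-B$. In the dilute limit the
two branches are pieces of the same curve (\ref{ode}), and share the exponent
$1/3$. This exponent is not directly comparable with one fitted to a power of
$B$ itself.

The curves (\ref{loop}) cross at
\begin{equation}
B_\times=3-\frac{\theta^{-3}-1}{2\alpha}.
\end{equation}
For given $\theta$, the figure eight thus exists below the critical sweep rate
$r_c=12Kp^3/(\theta^{-3}-1)$. For slow sweeps the crossing tends to $B=3$, and
each lobe has area asymptotic to
\begin{equation}
p\,\alpha^{-1/3}\int_0^1\bigl[x^{-1/3}-(2-x)^{-1/3}\bigr]dx
=\frac32\bigl(2-2^{2/3}\bigr)\Bigl(\frac{r}{6K}\Bigr)^{1/3}.
\end{equation}
The anomaly therefore thins only slowly as the sweep is slowed, in qualitative
agreement with the simulations.

If spins and bonds are updated at rates $w_s$ and $w_b$, Eq.~(\ref{K}) becomes
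$1/K=1/w_s+g/w_b$. The two updates act in series, so that slowing either has the
same kind of effect on the relaxation. This suggests why opposite update ratios
gave similar curves in Ref.~\cite{Capeta04}.

Finally, a frustrated plaquette contains an odd number of unsatisfied bonds. The
concentration $f$ of such plaquettes is therefore at most $2U/N$. When $Y=0$,
Eq.~(\ref{M}) gives
\begin{equation}
f\le4\,[M/N-(1-p)],
\end{equation}
with equality if no two unsatisfied bonds share a plaquette. In the dilute
limit, $f$ vanishes to leading order on the main loop, jumps to $4p\theta$ at
the avalanche, and then equals $4p\phi$. There the rise of frustration and the
overshoot of the magnetization measure the same unbound bonds.

\section{Experimental evidence}

Figure-eight anomalies in films and amorphous
samples~\cite{dosSantos95,Kim03} were attributed to moving couplings in
Ref.~\cite{Capeta04}. Crossing branches do not by themselves establish this,
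since they also occur for rate-independent coherent rotation~\cite{Mathews20}.

Theorem~\ref{dilute} suggests two sharper tests. If the sweep is halted inside
the figure eight, the magnetization should go on \emph{decreasing}, on both
branches. If $M_\infty$ is its limit, $(M-M_\infty)^{-3}$ should be linear in
$B$ during a sweep. The slopes on the two branches should be opposite, and
inversely proportional to the sweep rate. The power $3$ reflects the four bonds
of a cross, so the first test is the less model-dependent one. We have made no
comparison with data.

\section{Discussion}

The two theorems have different ranges. Theorem~\ref{dilute} allows any update
ratio, and reproduces the form of the simulated loop: a box of half-width $2J$,
followed by a figure eight which ends at $4J$. It takes $L\to\infty$ before
$n\to\infty$, and it bounds $\theta$ without evaluating it.

Theorem~\ref{dense} allows the concentration used in the simulations, but needs
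slow bonds and a sweep slow enough for thermal activation. Its constants
$\gamma_0$ and $\delta$ are small. The temperature is lowered at fixed $L$, and
the separation of the branches at $B_2$ is only of order $r/T$. Neither theorem
covers $p=1/2$ with equal update rates and fast sweeps, where the evidence
remains numerical. The cages also indicate that at finite $p$ and $T=0$ the law
$t^{-1/3}$ cannot describe a decay all the way to the plateau, since caged bonds
never react.

To conclude, local bond diffusion provably produces a figure-eight loop in the
square-lattice $\pm J$ model. The avalanche frees AF bonds which had been
holding spins against the field. In the dilute limit they bind again by a
four-body reaction, and the two branches trace the same relaxation curve from
opposite ends of the interval $2J<B<4J$.

\end{document}
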